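\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title[Hypoelliptic heat kernel measures in arbitrary step]{Dimension-free gradient bounds and hypoelliptic heat kernel measures on nilpotent groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

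\begin{document}

\begin{abstract}
Consider a nilpotent Lie group of step $r$ with generators each of which commutes with all but $D$ of the others. We prove that its hypoelliptic heat semigroup satisfies H.-Q.~Li's gradient bound and a reverse log Sobolev inequality, with constants depending only on $r$ and $D$. For the infinite-dimensional nilpotent groups associated with graphs of bounded degree, this gives a Cameron--Martin theorem with Gaussian $L^p$ bounds and a log Sobolev inequality for the horizontal gradient. The step is arbitrary and the noise may have infinite codimension. Bounded degree is also necessary for the log Sobolev inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On an infinite-dimensional group, heat kernel measures stand in for the missing Haar measure. The first questions about them are whether they are quasi-invariant and whether they satisfy a log Sobolev inequality. Melcher \cite{M21} answered both for abstract nilpotent Lie groups with non-degenerate noise, and proposed these groups as models for hypoellipticity in infinite dimensions. Her proof passes to the limit in finite-dimensional inequalities whose constants depend only on a lower Ricci bound. No such bound is available when the noise is degenerate. Here we prove the required dimension-free inequalities for degenerate noise, in every step, under a locality condition on the bracket.

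\subsection{Main results}
Let $X_1,\dots,X_n$ be left-invariant vector fields generating the Lie algebra of a connected Lie group. Write $\nabla f=(X_if)_i$, $\Delta=\sum_i X_i^2$ and $P_t=e^{t\Delta/2}$. Fix integers $r,D\ge2$.

\begin{thm}\label{t.fin}
There is a constant $\kappa=\kappa(r,D)$ with the following property. Suppose that the group is nilpotent of step at most $r$, and that each $X_i$ commutes with all but at most $D$ of the $X_j$. Then, for all $t>0$,
\begin{align}
|\nabla P_tf|&\le\kappa\,P_t|\nabla f|,\label{e.Li}\\
t\,|\nabla P_tf|^2&\le\kappa\,P_tf\,\big(P_t(f\log f)-P_tf\log P_tf\big).\label{e.rev}
\end{align}
In \eqref{e.Li}, $f$ is smooth with $f$ and $\nabla f$ bounded. In \eqref{e.rev}, $f\ge0$ is bounded and Borel.
\end{thm}

For a finite graph $S$, let $G_S$ be the simply connected group whose Lie algebra is the free step $r$ nilpotent Lie algebra on $(X_i)_{i\in S}$, modulo the relations $[X_i,X_j]=0$ for non-adjacent $i,j$. For a countable graph $\Gamma$, let $G$ be the projective limit of the $G_S$ over finite induced subgraphs, with projections $\pi_S$. Independent real Brownian motions $B^i$ determine a process on $G$ through
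\[
dg_t=\sum_iX_i(g_t)\circ dB^i_t,\qquad g_0=\mathbf e.
\]
Let $\nu_t$ be the law of $g_t$. Let $|h|_S$ be the Carnot--Carath\'eodory distance from $\mathbf e$ to $\pi_Sh$, and set
\[
d(\mathbf e,h)=\sup_S|h|_S,\qquad G_H=\{h\in G:d(\mathbf e,h)<\infty\}.
\]
The subgroup $G_H$ is dense. It contains every $G_S$, and every $\exp\sum c_iX_i$ with $c\in\ell^2(\Gamma)$.

\begin{thm}\label{t.inf}
Suppose that all degrees in $\Gamma$ are at most $D$, and let $t>0$.

\textup{(a)} For $h\in G_H$, the left and right translates of $\nu_t$ by $h$ are equivalent to $\nu_t$. Their densities $J$ satisfy
\[
\|J\|_{L^p(\nu_t)}\le\exp\Big(\frac{\kappa(p-1)}{4t}\,d(\mathbf e,h)^2\Big),\qquad1\le p<\infty.
\]

\textup{(b)} For every smooth cylinder function $f$ with $f$ and $\nabla f$ bounded,
\[
\Ent_{\nu_t}(f^2)\le2\kappa^2t\int_G\sum_i(X_if)^2\,d\nu_t.
\]
\end{thm}

\begin{prop}\label{p.nec}
If $\Gamma$ has a vertex of degree at least $D$, the Poincar\'e constant of $\nu_1$ is at least $D/14$. Hence $\nu_1$ satisfies a horizontal log Sobolev inequality if and only if $\Gamma$ has bounded degree.
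\end{prop}

\subsection{Discussion}
Theorem \ref{t.inf} is a degenerate counterpart of the two main theorems of \cite{M21}, which extended \cite{DG08,M09}. Example \ref{ex.abs} places our groups in that framework. Hypoelliptic quasi-invariance was proved for step two groups with finite-dimensional commutator in \cite{BGM,DEM}; for diffusions of Kolmogorov type see \cite{BGHKM}. Dimension-free log Sobolev and gradient inequalities were obtained by tensorization and projection in \cite{GL,BGS}, notably on Heisenberg groups. Other lattice systems of H\"ormander type are studied in \cite{DKZ}. Our groups need not be products, and there is no small interaction parameter.

In finite dimensions, Driver and Melcher \cite{DM,M08} proved \eqref{e.Li} with a power $p>1$ of the gradient. The case $p=1$ is due to Li \cite{Li} on the Heisenberg group; see \cite{BBBC,El,MZ} for further step two results. Baudoin and Yang \cite{BY} recently proved it on all groups of polynomial growth. On a Carnot group their constant depends on the homogeneous dimension, through volume doubling, and so it gives no information in infinite dimensions. Theorem \ref{t.fin} contains the inequality for every nilpotent group (take $D=n+1$), and its proof does not use \cite{BY}. Our constant is not explicit, and we do not treat brackets without the locality condition.

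As in \cite{BY}, and in the spirit of the $U$-bounds of \cite{HZ}, the time derivative of the logarithm of the heat kernel serves as an energy. This quantity diverges with the dimension, so it has to be localized. In Section \ref{s.w} we represent $X_i$ by a weight $W_i$ on path space, in such a way that $X_i^2$ is represented by $W_i^2$ up to an error of strictly lower order. This combines the splitting form of Malliavin calculus \cite{BC} with a quantitative version of Margulis's observation \cite{Mar} that commutators are cheap to produce. In Section \ref{s.e} we sum the energy over a percolation cluster determined by the Brownian path. Energy can leave the cluster only through edges where the path is well behaved, so the sum is almost conserved. Section \ref{s.h} converts this into the theorems. We also use F\"ollmer's drift \cite{Fo}, the isoperimetric interpolation of Bakry and Ledoux \cite{BL}, and the route from \eqref{e.rev} to quasi-invariance developed in \cite{Wang,DG09,BGM}.

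\section{Graph groups and Brownian motion}

\subsection{Properties and examples}
Except in Example \ref{ex.abs} and Section \ref{s.qi}, $\Gamma$ is finite with degrees at most $D$. Let $\Gamma(i,k)$ be the ball of radius $k$ about $i$, and put
\[
K_i=\Gamma(i,2r),\qquad S_i=\Gamma(i,3r).
\]
The Lie algebra is graded by the number of occurrences of each generator, so the generators can be dilated independently. The total degree of a homogeneous element is called its \emph{layer}. The generators in a nonzero bracket form a connected set of at most $r$ vertices.

We regard $G_S$ as a subgroup of $G$ and $\pi_S$ as a retraction. Let $N_K=\ker\pi_{\Gamma\setminus K}$. Its Lie algebra is $\fn_K=\sum_{j\in K}\fn_j$, where $\fn_j=\operatorname{span}\{\Ad_xX_j:x\in G\}$. If $K\subset\Gamma(i,k)$, then $N_K\subset G_{\Gamma(i,k+r)}$, and conjugation of $N_K$ by $x$ depends only on $\pi_{\Gamma(i,k+r)}x$. In particular, $x$ is determined by $\pi_{S_i}x$ and $\pi_{\Gamma\setminus K_i}x$.

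Constants $c,C$ depend only on $r$, $D$ and any indicated parameters. Balls of a given radius have finitely many isomorphism types, and we make each local construction once per type. A random variable is \emph{local at $i$} if it is a function of $(B^j)_{j\in S_i}$. The vertices can be divided into $C$ classes within each of which the sets $S_i$ are disjoint.

\begin{example}\label{ex.abs}
Let $\Gamma$ be infinite, connected and of bounded degree, for instance $\mathbb Z^d$ or a regular tree. Choose a basis $Y_\alpha$ of brackets of generators, and $w_i\in(0,1]$ with $\sum w_i^2<\infty$. Let $w^\alpha$ be the product of the $w_i$ over the $l(\alpha)$ letters of $Y_\alpha$. Declare the basis orthogonal, with $\|Y_\alpha\|=(w^\alpha)^{l(\alpha)-1}$. Then $\|[Y_\alpha,Y_\beta]\|\le Cw^\alpha\|Y_\alpha\|\|Y_\beta\|$, and for each $\alpha$ at most $C$ of these brackets are nonzero. So the bracket is Hilbert--Schmidt, as required in \cite{M21}. The noise acts in the first layer, which has infinite codimension.
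\end{example}

\subsection{Derivatives on path space}
We work on the time interval $[0,1]$. Recall that $\sup_\sigma|g_\sigma|_S$ has Gaussian tails \cite[Chapter 13]{FV}. A \emph{smooth functional} is a smooth function of finitely many positions $g_\sigma$ and integrals $\int_0^1U(\sigma,g_\sigma)d\sigma$, with all derivatives involved of polynomial growth.

To \emph{insert} $x\in G$ at time $s$ is to replace $g_\sigma$ by $g_sxg_s^{-1}g_\sigma$ for $\sigma\ge s$. If $\mathcal O$ is a left-invariant differential operator, $\mathcal O^s\Phi$ is obtained by inserting $x$ and applying $\mathcal O$ in $x$ at $x=\mathbf e$. Thus $X_j^s\Phi$ is the Malliavin derivative of $\Phi$ with respect to $B^j$ at time $s$. We write $\hat Y$ for the right-invariant field associated with $Y$.

Let $b=4\,r!$ and $\|x\|_j^b=1+\sum_\alpha x_\alpha^{b/l(\alpha)}$, where the $x_\alpha$ are graded exponential coordinates of $\pi_{\Gamma(j,r)}x$ and $l(\alpha)$ is the layer. Then $\|x\|_j\asymp1+|x|_{\Gamma(j,r)}$. With $\varphi_k(\sigma)=\sqrt2\sin\pi k\sigma$, let $y_j=\int_0^1U_j(\sigma,g_\sigma)d\sigma$ be the vector with entries
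\[
\int_0^1\|g_\sigma\|_j^b\,d\sigma,\qquad\xi_{jk}=-\int_0^1\varphi_k'B^j_\sigma\,d\sigma,\qquad\Xi_{jk}=\int_0^1\varphi_k\Ad_{g_\sigma}X_j\,d\sigma\qquad(k\le k_0).
\]
Let $\partial_{jk}=\int_0^1\varphi_k(s)X_j^s\,ds$. Its adjoint is $\xi_{jk}-\partial_{jk}$, and $\partial_{jk}f(g_1)=\hat\Xi_{jk}f(g_1)$. Call $y_j$ \emph{regular} if the $\Xi_{jk}$ span $\fn_j$. A \emph{cutoff at $j$} is a functional $\psi_j=\Psi_j(y_j)$, where $0\le\Psi_j\le1$ is smooth and compactly supported in the regular set.

\begin{lem}\label{l.cut}
\textup{(a)} The inverse of $\mathcal C_j=\int_0^1(\Ad_{g_\sigma}X_j)^{\otimes2}d\sigma$ on $\fn_j$ has all moments. For each $q>0$ there are $k_0$ and a cutoff with $\PP(\psi_j<1)\le q$.

Fix cutoffs, let constants depend on them, and put $I_j=1\{y_j\in\operatorname{supp}\Psi_j\}$.

\textup{(b)} On $\{I_j=1\}$, any derivative of $y_j$ formed from operators $\partial_{j'k}$ and $p$ insertions of generators at time $s$ is bounded by $C\|g_s\|_j^{pr}$.

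\textup{(c)} If the smooth functional $\Theta$ is supported in $\{I_{j_1}\cdots I_{j_p}=1\}$, and $Y_l\in\fn_{j_l}$ are unit vectors, then
\[
\big|\E[\Theta\,\hat Y_1\cdots\hat Y_pf(g_1)]\big|\le C\,\E\Big[|f(g_1)|\sum_{|\alpha|\le p}|\partial^\alpha\Theta|\Big].
\]
Only the operators $\partial_{j_lk}$ occur, and the bound holds conditionally on the other $B^j$.

\textup{(d)} The variable $I_j\sup_\sigma\|g_\sigma\|_j^b$ has all exponential moments.
\end{lem}

\begin{proof}
(a) The determinant of $\dim\fn_j$ vectors $\Ad_{x_k}X_j$ is a nonzero polynomial in $(x_k)$, and positions at distinct times have a joint density. So $\det\mathcal C_j>0$ a.s., and Parseval's identity gives the cutoff. Now divide $[0,1]$ into $k$ intervals. The determinants of the corresponding parts of $\mathcal C_j$ are independent, because $\Ad$ is unipotent. They are nonzero Wiener polynomials of bounded degree, and each is at most $\det\mathcal C_j$. The Carbery--Wright inequality \cite{CW} states that $\PP(|F|\le\eps\|F\|_2)\le C_d\,\eps^{1/d}$ for Gaussian polynomials of degree $d$. Hence $\PP(\det\mathcal C_j\le\eps)\le C_k\eps^{ck}$.

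(b) Each derivative applies a field $(\Ad_{g_u}X_{j'})^\wedge$ to the positions after some time $u$. Right-invariant fields do not raise the homogeneous degree of a polynomial, and the coefficients have degree less than $r$ in $g_u$. All times other than $s$ are integrated, and each carries a polynomial of degree at most $b$.

(c) Write $Y_1=\sum_kc_k(y_{j_1})\Xi_{j_1k}$ with $c_k$ smooth on the regular set. Integrate by parts and repeat, using (b).

(d) Suppose $I_j=1$ and $\sup\|g_\sigma\|_j>\rho$, with $\rho$ large. Then $\pi_{\Gamma(j,r)}g$ moves a distance $c\rho$ within some time interval of length $C\rho^{-b}$. This has probability at most $C\rho^b\exp(-c\rho^{b+2})$.
\end{proof}

\section{Integration by parts at the scale of the path}\label{s.w}

Let $\delta_l=(100r)^{l-r}\delta_r$ for $1\le l\le r$, where $\delta_r\le1/2$ will be chosen small in terms of $r$. Put
\[
\delta=\delta_1/2,\qquad M_{n,l}=2^{\lfloor\delta_ln\rfloor},\qquad\tau_{n,l}=2^{-n}M_{n,l}.
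\]
In the next statement, $2^{n^*/2}$ may be thought of as the speed of the path near the vertex $i$ at time $s$.

\begin{prop}\label{p.w}
Fix $\theta\in(0,1/4]$, on which constants may depend. Let $J\subset[0,1]$ be $[s,s+\theta]$ or $[s-\theta,s]$, and let $i\in\Gamma$. From the increments of $(B^j)_{j\in S_i}$ on $J$ and independent auxiliary coins, one can construct real variables $W,\dot W$, an integer $n^*$, and germs of curves $t\mapsto R_\sigma(t)\in\fn_i$ through $0$, with the following properties.

\textup{(a)} $R_\sigma=0$ unless $\min J\le\sigma<\max J$, and $\int(|\dot R_\sigma|^2+|\ddot R_\sigma|)\,d\sigma\le C$, where dots denote derivatives at $t=0$.

\textup{(b)} For a smooth functional $\Phi$, let $\dot\Phi,\ddot\Phi$ be its derivatives along the paths $g_\sigma e^{R_\sigma(t)}$. Let $\Theta$ be a bounded function of the increments of $B$ outside $J$ and of $(B^j)_{j\ne i}$. Then
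\begin{align*}
\E[\Theta X_i^s\Phi]&=\E[\Theta(\Phi W+\dot\Phi)],\\
\E[\Theta(X_i^2)^s\Phi]&=\E\big[\Theta\big(\Phi(W^2+\dot W)+2\dot\Phi W+\ddot\Phi\big)\big].
\end{align*}

\textup{(c)} Let $\cG$ be generated by the increments of $B$ outside $J$, the increment of $g$ across $J$, and $(B^j)_{j\notin K_i}$. Then
\[
\E[W^2\mid\cG]\le C\,\E[2^{n^*}\mid\cG],\qquad\E[\,|\dot W|\mid\cG]\le C\,\E[2^{(1-\delta)n^*}\mid\cG].
\]

\textup{(d)} There are a constant $n_0$ and events $\cB_{n,l}$, for $n\ge n_0$ and $l\le r$, with $\PP(\cB_{n,l})\le e^{-cM_{n,l}}$. The event $\cB_{n,l}$ depends only on the coins and on those of the above increments which lie within time $\tau_{n,l}$ of $s$. The integer $n^*$ is the least $n\ge n_0$ such that no $\cB_{n',l}$ with $n'\ge n$ occurs.
\end{prop}

We write $W_i^+(s)$ and $W_i^-(s)$ for the two choices of $J$. It suffices to treat $s=0$ and $J=[0,\theta]$. The other cases follow by applying the construction to the Brownian motion $g_s^{-1}g_{s+\sigma}$, or to $g_s^{-1}g_{s-\sigma}$ with $t$ replaced by $-t$. Write $K=K_i$ and $S=S_i$.

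\subsection{Splitting Wiener measure}
Let $\mathbb W$ be Wiener measure on $C([0,1],\mathbb R^S)$, and let $g(\omega)\in G_S$ be the endpoint of the development of $\omega$.

\begin{lem}\label{l.split}
There are a nonzero measure $\mathsf m\le\mathbb W$ and a probability density $\phi(x)=c\exp(-1/(\eps^2-|x|^2))$ on a ball $\{|x|<\eps\}\subset\fn_i$ with these properties.

\textup{(i)} $\mathsf m$ is the image of a product measure $\mathsf m_0(d\omega_0)\phi(x)dx$ under an injective map $\omega(\omega_0,x)$, and $d\mathsf m/d\mathbb W\le C\phi(x)$. Only the $i$th coordinate of $\omega$ depends on $x$, and $g(\omega(\omega_0,x))=e^xg(\omega(\omega_0,0))$. The developed path is smooth in $x$ for $|x|<2\eps$, and is uniformly bounded together with its first two derivatives in $x$.

\textup{(ii)} For $h\in G_K$ and Borel $F\ge0$,
\[
\int F(\omega^{S\setminus K},hg(\omega))\,d\mathsf m\le Ce^{C|h|_S^2}\int F(\omega^{S\setminus K},g(\omega))\,d\mathbb W.
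\]
\end{lem}

\begin{proof}
By Chow's theorem there is a piecewise smooth path $\xi_0$ whose development is a loop along which the vectors $\Ad_{g_\sigma}X_j$ span $\fn_j$, for each $j\in K$. Choose a finite-dimensional space $E$ of piecewise smooth scalar paths such that $\xi_0\in E^S$, and such that varying $\xi^j$ in $E$ moves $g(\xi)$, at $\xi_0$, in every direction of $\fn_j$. Decompose $\omega=\xi+\tilde\omega$, with $\xi\in E^S$ standard Gaussian and independent of $\tilde\omega$.

The development of $\xi+\tilde\omega$ is polynomial in $\xi$. Restrict $\tilde\omega$ to a set of positive probability on which the coefficients are bounded uniformly in time. For $\rho\ge\rho_0$, let $\Lambda_\rho$ dilate the generators in $K$ by $\rho$ and the others by $\rho_0$. In each graded coordinate, the terms of top degree in $\xi$ are those of $g(\xi)$. Therefore
\begin{equation}\label{e.skel}
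\Lambda_\rho^{-1}g(\Lambda_\rho\xi+\tilde\omega)=g(\xi)+O(1/\rho_0)
\end{equation}
as polynomials in $\xi$, uniformly in $\rho$ and $\tilde\omega$. Fix $\rho_0$ large.

Take $\rho=\rho_0$, and choose $\dim\fn_i$ coordinates of $\xi^i$ which move $g$ in independent directions at $\xi_0$. By the inverse function theorem, near $\rho_0\xi_0$ they can be replaced by the variable $x$ of (i), with uniform bounds. Let $\omega_0$ consist of $\tilde\omega$ and the remaining coordinates, the latter restricted to a small ball. The conditional density of $x$ is bounded below, so a small multiple of $\phi$ lies beneath it. This gives (i).

For (ii), condition on $\tilde\omega$ and $\xi^{S\setminus K}$, and write $g=v\,\pi_{S\setminus K}g$ with $v\in N_K$. The map $\xi^K\mapsto v$ is a submersion on the region just chosen. So under $\mathsf m$ the variable $v$ has a bounded density with bounded support. By \eqref{e.skel} and $g(\xi_0)=\mathbf e$, there is a fixed neighborhood $O$ of $\mathbf e$ in $N_K$ which $\Lambda_\rho^{-1}v$ covers, uniformly submersively, as $\xi^K/\rho$ ranges over a ball about $\xi_0^K$. Under $\mathbb W$, the law of $v$ thus dominates $c\rho^{-C}e^{-C\rho^2}$ times Haar measure on $\Lambda_\rho O$. For $\rho=C(1+|h|_S)$, this set contains the translate by $h$ of the bounded support above.
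\end{proof}

\subsection{Proof of Proposition \ref{p.w}}

\emph{Step 1: slots.} Take $n_0$ large, and let $n\ge n_0$. Divide $[\tau_{n,l}/2,\tau_{n,l}]$ into $2^r$ equal parts, and call part number $2l-(n\bmod2)$ the \emph{window} $(n,l)$. For fixed $l$, each value of $\tau_{n,l}$ is taken by at most two consecutive $n$. So all windows are disjoint. The dyadic intervals of length $2^{-n}$ in the windows $(n,l)$ are the \emph{slots of generation $n$}. Using independent coins, declare each slot \emph{successful} with probability $d\mathsf m/d\mathbb W$, evaluated at its rescaled increments.

Let $m_{n,l}=\lceil2^{-r-2}\|\mathsf m\|M_{n,l}\rceil$. Let $\cB_{n,l}$ be the event that either window $(n,l)$ has fewer than $m_{n,l}$ successes, or
\[
\sum_I\sup_{\sigma\in I}|g_{\min I}^{-1}g_\sigma|_S>C'M_{n,l}2^{-n/2}.
\]
The sum is over the dyadic intervals $I\subset[0,\tau_{n,l}]$ of length $2^{-n-1}$ which are not contained in a successful slot. For large $C'$, Chernoff's bound gives the probability estimate in (d). We define $n^*$ as in (d).

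Call generation $n$ \emph{good} if no $\cB_{n,l}$ occurs. A successful slot $I$ of generation at most $n+1$ contributes a displacement of at most $C|I|^{1/2}\le C2^{n/2}|I|$. So a good generation satisfies
\begin{equation}\label{e.size}
\sup_{\sigma\le\tau_{n,l}}|g_\sigma|_S\le CM_{n,l}2^{-n/2}.
\end{equation}
The events $\cB_{n',l}$ with $n'\ge n-1$ do not involve the increments inside successful slots of generation $n$. Hence neither does $\{n^*=n\}$.

\emph{Step 2: the weights.} Suppose generation $n$ is good. Rescale so that its slots have length one, and drop $n$ from the notation. Select the first $m_l$ successful slots in each window $l$. Conditionally on everything else, their variables $x_k$ have density $\Pi(x)=\prod_k\phi(x_k)$. Let $u_k$ be the value of $\pi_Sg$ at the start of slot $k$. By \eqref{e.size}, $|u_k|_S\le CM_l$ in window $l$.

Let $Y_\alpha$ be a graded basis of $\fn_i$, with $Y_1=X_i$ and layers $l(\alpha)$. Let $A^\alpha$ be the vector field whose flow replaces $e^{x_k}$ by $e^{tY_\alpha/m_{l(\alpha)}}e^{x_k}$ in each selected slot of window $l(\alpha)$. It preserves Lebesgue measure. It moves all later positions along the right-invariant field
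\[
\frac1{m_{l(\alpha)}}\sum_k\Ad_{u_k}Y_\alpha=Y_\alpha+\text{terms in higher layers}.
\]
Inverting this triangular system gives fields
\[
V^\alpha=\sum_\beta c_{\alpha\beta}A^\beta=A^\alpha+\sum_{l(\beta)>l(\alpha)}c_{\alpha\beta}A^\beta
\]
which move the positions after the last window exactly along $\hat Y_\alpha$.

For $l(\beta)>l(\alpha)$, the coefficient $c_{\alpha\beta}$ is an average of polynomials of homogeneous degree less than $r$ in the $u_k$ of the windows before window $l(\beta)$. Consequently $A^{\gamma}c_{\alpha\beta}=0$ when $l(\gamma)\ge l(\beta)$, the field $V^\alpha$ is divergence free, and
\begin{equation}\label{e.c}
|c_{\alpha\beta}|+|A^\gamma c_{\alpha\beta}|\le CM_{l(\beta)-1}^r.
\end{equation}
If $l(\beta)=2$, then $c_{1\beta}$ involves only the $B^j$ with $j\ne i$, and so it is constant in $x$.

Let $x(t)$ be the flow of $-V^1$, and define
\[
e^{tX_i}g_\sigma(x(t))=g_\sigma(x)e^{R_\sigma(t)},\qquad W=-V^1\log\Pi,\qquad\dot W=(V^1)^2\log\Pi.
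\]
We use these definitions on $\{n^*=n\}$. In the original units, $W$ and $\dot W$ are multiplied by $2^{n/2}$ and $2^n$. The change of variables $x\mapsto x(t)$ gives
\[
\int\Phi(e^{tX_i}g(x))\Pi(x)\,dx=\int\Phi(g(x)e^{R(t)})\Pi(x(t))\,dx.
\]
Differentiating at $t=0$ proves (b) on $\{n^*=n\}$. The sum over $n$ converges by (c), which is proved below.

In rescaled units, $|\dot R_\sigma|+|\ddot R_\sigma|\le CM_r^{k}$ for some $k=k(r)$, and $R_\sigma=0$ for $\sigma\ge M_r$. In the original units the integral in (a) is therefore at most $C2^{-n/2}M_r^{2k+1}$. This proves (a) when $\delta_r$ is small.

\emph{Step 3: the cost of a translation.} Let $F(g_\theta)\ge0$ be $\cG$-measurable, with its other arguments suppressed. We claim that if $h\in G_{\Gamma(i,r)}$ and $\rho\ge\max(|h|_S,M_1^{r+1})$, in rescaled units, then
\begin{equation}\label{e.cost}
\E[F(hg_\theta);\text{ generation $n$ is good}]\le e^{C\rho^2/M_1}\,\E F(g_\theta).
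\end{equation}

Put $m=m_1$. Write $h=h_1\cdots h_{m-1}$ in $G_{\Gamma(i,r)}$ with $|h_k|_S\le C\rho/m$. Inserting $h_k$ at the start of the $k$th selected slot, for all $k<m$, multiplies the endpoint on the left by $\tilde h=\prod_{k<m}u_kh_ku_k^{-1}$. Inserting also
\[
h_m=u_m^{-1}\tilde h^{-1}hu_m\in N_{\Gamma(i,r)}\subset G_K
\]
at slot $m$ makes the total multiplier $h$.

Dilate by $1/\rho$, and put $\eta=M_1/\rho\le M_1^{-r}$. In exponential coordinates, $h_k=O(1/m)$ and $u_k=O(\eta)$, so conjugation changes $h_k$ by $O(\eta/m)$. Hence $\tilde h=h+O(\eta)$ and $h_m=O(\eta)$. Undoing the dilation gives $|h_m|_S\le C\rho\eta^{1/r}\le C\rho/m$.

Now fix the set of selected slots in window $1$, and condition on everything outside them. Apply Lemma \ref{l.split}(ii) to slot $m$ first, and then to the other slots. This costs a factor $\exp(Cm+C\rho^2/m)$. There are at most $2^{M_1}$ choices of slots, and \eqref{e.cost} follows.

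\emph{Step 4: the higher layers are small.} Call an event \emph{negligible} if its conditional probability given $\cG$ is at most $C_p2^{-pn}$ for every $p$. All events below are intersected with the event that generation $n$ is good.

Put $w^\alpha=A^\alpha\log\Pi$ and $d_k=\eps^2-|x_k|^2$. The first two derivatives of $\log\phi$ at $x_k$ are $O(d_k^{-3})$. Given $B$, slots succeed independently, with probabilities at most $Ce^{-1/d_k}$. So the variables $1_{\{k\text{ succeeds}\}}d_k^{-3}$ have bounded conditional moments of every order. By Markov's and Rosenthal's inequalities, outside a negligible event,
\begin{equation}\label{e.d}
\min_kd_k\ge M_1^{-1/6},\qquad|w^1|\le C.
\end{equation}
Whenever $\min_k d_k\ge\frac12M_1^{-1/6}$, we have
\begin{equation}\label{e.Aw}
|A^\gamma w^\beta|\le CM_1^{1/2}M_{l(\beta)}^{-1}\,1_{\{l(\gamma)=l(\beta)\}}.
\end{equation}
Let $\lambda_2=C''/M_1$, with $C''$ large, and let $\lambda_l=M_l^{-1/10}$ for $l\ge3$. We show, by downward induction on the layer, that outside a negligible event
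\begin{equation}\label{e.small}
|w^\alpha|\le\lambda_{l(\alpha)}\qquad\text{for }l(\alpha)\ge2.
\end{equation}

Let $l=l(\alpha)$. Let $\mathcal D$ be the event that \eqref{e.d} holds, that \eqref{e.small} holds in the layers above $l$, and that $w^\alpha>\lambda_l$. The opposite sign is treated in the same way. Starting in $\mathcal D$, follow $V^\alpha$ for time $z=M_l^{1/2}$. Recall that $M_{l'}\asymp M_{l'-1}^{100r}$. By \eqref{e.c}, each $x_k$ in a window $l'\ge l$ moves by $O(M_{l'}^{-1/2})$. So \eqref{e.Aw} remains valid, and each $w^\beta$ of layer $l'$ changes by $O(M_1^{1/2}M_{l'}^{-1/2})=o(\lambda_{l'})$. Along the flow, therefore,
\[
V^\alpha\log\Pi\ge\frac{\lambda_l}2-C\sum_{l'>l}M_{l'-1}^r\lambda_{l'}\ge\frac{\lambda_l}3.
\]
The flow preserves volume and multiplies $g_\theta$ by $e^{zY_\alpha}$. Using \eqref{e.cost} with $\rho=Cz^{1/l}$, we get
\begin{align*}
\E[F(g_\theta);\mathcal D]&\le e^{-\lambda_lz/3}\,\E[F(e^{-zY_\alpha}g_\theta);\text{ generation $n$ is good}]\\
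&\le\exp\big(-\lambda_lz/3+Cz^{2/l}/M_1\big)\,\E F(g_\theta).
\end{align*}
For $l=2$, the exponent is at most $-z/M_1$ if $C''$ is large. For $l\ge3$, it is at most $-M_l^{2/5}/3+CM_l^{1/3}$. Since $F$ is arbitrary, $\mathcal D$ is negligible. This proves \eqref{e.small}.

Finally,
\[
W=-\sum_\beta c_{1\beta}w^\beta,\qquad\dot W=\sum_{l(\beta)\ge3}(V^1c_{1\beta})w^\beta+\sum_{\beta,\gamma}c_{1\beta}c_{1\gamma}A^\gamma w^\beta.
\]
By \eqref{e.c} and \eqref{e.d}--\eqref{e.small}, we have $|W|\le C$ and $|\dot W|\le CM_1^{-1/2}\le C2^{-\delta n}$ outside a negligible event. On that event both are at most $2^{Cn}\max_kd_k^{-3}$. Its contribution to the conditional moments is thus $O(2^{-pn})$ for every $p$, by Cauchy--Schwarz. Returning to the original units and summing over $n$ proves (c). \qed

\subsection{Estimates for the random scale}
We state the next lemma for the forward construction. Reversing time gives the backward version. We use the entropy inequality $\E[\Phi N]\le\Ent\Phi+\log\E e^N$ for probability densities $\Phi$.

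\begin{lem}\label{l.n}
\textup{(a)} The local variable $N_i=\int_0^{1-\theta}\E[2^{n_i^*(s)}\mid B]\,ds$ satisfies $\E e^{cN_i}\le2$.

\textup{(b)} Let $\Phi$ be a smooth functional bounded above and away from zero. Put $v_j(\sigma)=\E[X_j^\sigma\Phi\mid\mathcal F_\sigma]/\E[\Phi\mid\mathcal F_\sigma]$, where $\mathcal F$ is the Brownian filtration. For $0<\vartheta\le\theta$,
\[
\E[\Phi\,2^{(1-\delta)n_i^*(s)}]\le C_\vartheta\E\Phi+C\int_0^\vartheta\sigma^{\delta-1}\sum_{j\in S_i}\E[\Phi\,v_j(s+\sigma)^2]\,d\sigma.
\]
\end{lem}

\begin{proof}
(a) We have $2^{n^*}\le C+\sum_{n,l}2^{n+1}1_{\cB_{n,l}}$, and by H\"older's inequality we may fix $l$. For a dyadic interval $I$ of length $\tau_{n,l}$, call $(n,I)$ \emph{heavy} if
\[
\int_{I\cap[0,1-\theta]}\PP(\cB_{n,l}(s)\mid B)\,ds>|I|e^{-cM_{n,l}/2}.
\]
This has probability at most $e^{-cM_{n,l}/2}$. It depends only on the increments in $I^+$, the union of $I$ and the next interval. Almost surely only finitely many pairs are heavy. Each contributes at most $2M_{n,l}$ to $N_i$, and all other pairs together contribute at most $C$.

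Go through the heavy pairs in decreasing order of $n$, and keep a pair if its $I^+$ is disjoint from those already kept. The interval $I^+$ of a kept pair meets at most five such intervals for each $n'\le n$, and $\sum_{n'\le n}M_{n',l}\le CM_{n,l}$. So the heavy pairs contribute at most $C\sum_{\rm kept}M_{n,l}$. Summing over the possible kept families and using independence,
\[
\E\exp\Big(\frac c4\sum_{\rm kept}M_{n,l}\Big)\le\prod_{(n,I)}\big(1+e^{-cM_{n,l}/4}\big)<\infty.
\]

(b) Normalize $\E\Phi=1$. Under $\Phi\PP$, the process $B$ has drift $v$, by the Clark--Ocone formula and Girsanov's theorem. So the increments of $(B^j)_{j\in S_i}$ on $[s,s+\tau]$ have relative entropy at most $\frac12\int_s^{s+\tau}\sum_{j\in S_i}\E[\Phi v_j^2]$ with respect to Wiener measure \cite{Fo}. The entropy inequality with $N=\frac c2M_{n,l}1_{\cB_{n,l}}$ gives
\[
\E[\Phi;\cB_{n,l}]\le Ce^{-cM_{n,l}/2}+\frac C{M_{n,l}}\int_s^{s+\tau_{n,l}}\sum_{j\in S_i}\E[\Phi v_j^2].
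\]
Multiply by $2^{(1-\delta)n}$, and sum over $l$ and over the $n$ with $\tau_{n,r}\le\vartheta$. The result follows because $2^{(1-\delta)n}/M_{n,l}\le\tau_{n,l}^{\delta-1}$.
\end{proof}

\section{An almost conserved energy}\label{s.e}

\subsection{Percolation weights}
Fix a nonempty set $T\subset\Gamma$. Let $0<q\le p_0\le1/(2D)$ be constants to be chosen, and take cutoffs with $\PP(\psi_j<1)\le q$. Given the path, open the edges independently with probabilities
\[
p_{ij}=1-(1-p_0)\psi_i\psi_j\in[p_0,1].
\]
Let $a_i$ be the conditional probability that $i$ is joined to $T$ by open edges, and let $\cA=\sum_ia_i$. Then $a_i$ is a smooth function of $y=(y_j)$, and $a_i=1$ on $T$. We ignore components of $\Gamma$ which miss $T$.

The function $a_k$ is affine and increasing in each $p_e$. Setting one $p_e$ equal to $1$ increases it by a factor of at most $1/p_0$. This has three consequences.
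\begin{itemize}
\item Each partial derivative of $a_k$ in $y$ of fixed order is bounded by $Ca_k$.
\item For adjacent $i,j$ we have $a_j\le a_i/p_0$. Also $a_i=a_j$ when $\psi_i\psi_j=0$.
\item Let $a_k^{(i)}$ be computed with all edges meeting $S_i$ open. It does not depend on $(B^j)_{j\in K_i}$, and $a_k\le a_k^{(i)}\le C_1a_k$.
\end{itemize}
For $i\notin T$ we have $a_i\le\sum_{j\sim i}p_{ij}a_j$, and $p_{ij}\le p_0+(1-\psi_i)+(1-\psi_j)$. Summing gives
\begin{equation}\label{e.A}
\cA\le2|T|+C_0\sum_ia_i(1-\psi_i).
\end{equation}
The constants $C_0$ and $C_1$ depend only on $r$, $D$ and $p_0$.

\begin{lem}\label{l.perc}
If $p_0$ is small enough, then $\sum_i\|a_i\|_{L^{16}}\le C|T|$. Moreover, suppose that $N_i\ge0$ is local at $i$ and $\E e^{N_i}\le2$ for each $i$. Then $\E\exp(c\sum_ia_iN_i)\le e^{C|T|}$, and hence, for every probability density $f$,
\begin{equation}\label{e.perc}
\sum_i\E[fa_iN_i]\le C(\Ent f+|T|).
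\end{equation}
\end{lem}

\begin{proof}
Edges are open with probability at most $3p_0$, and their dependence has bounded range. So any $k$ given edges are all open with probability at most $\eps_0^k$, where $\eps_0=(3p_0)^c$. Counting paths gives $\E a_i^{16}\le\E a_i\le2(D\eps_0)^{\operatorname{dist}(i,T)}$, which proves the first assertion.

Explore the open cluster $\mathcal K$ of $T$, testing one edge to an unreached vertex at a time. If $|\mathcal K|=|T|+k$, the record is a binary word of length at most $D(|T|+k)$. It determines $\mathcal K$ and $k$ open edges, and there are at most $2^{D(|T|+k)}$ such records. For a fixed set $K$, H\"older's inequality over the classes of vertices gives $\E\exp(2c\sum_KN_i)\le2^{|K|}$. By Jensen's inequality and Cauchy--Schwarz,
\[
\E e^{c\sum a_iN_i}\le\E e^{c\sum_{\mathcal K}N_i}\le\sum_{k\ge0}2^{(D+1)(|T|+k)}\eps_0^{k/2}\le e^{C|T|}.\qedhere
\]
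\end{proof}

We now fix $p_0$, and then $q\le p_0$ with $4C_0C_1q\le1$. The cutoffs are fixed from here on.

\subsection{Energy estimates}
Call $f:G\to(0,\infty)$ \emph{admissible} if it is smooth, constant outside a compact set, and $\E f(g_1)=1$. Inside expectations we write $f$ for $f(g_1)$. Fix such an $f$ and a number $H\ge\Ent f$, and put
\[
\cH=H+|T|,\qquad\Phi_i=fa_i,\qquad\zeta_i=1+\sum_{k\in\Gamma(i,r+1)}I_k\sup_\sigma\|g_\sigma\|_k^b.
\]
With $\theta=1/4$, define
\[
\cE(s)=\sum_i\E[(X_i^2)^s\Phi_i],\qquad\cJ^\pm(s)=\sum_i\E[\Phi_iW_i^\pm(s)^2],\qquad\cZ=\sum_i\E[\Phi_i\zeta_i].
\]
By Lemma \ref{l.cut}(d), we can write $\zeta_i\le C_\eps+\eps N_i$ with $N_i$ local and $\E e^{N_i}\le2$. So \eqref{e.perc} gives, for every $\eps>0$,
\begin{equation}\label{e.Z}
\cZ\le C\cH,\qquad\cZ\le\eps\cH+C_\eps\E[f\cA].
\end{equation}
The functional $\Phi_i$ is comparable to $fa_i^{(i)}$, which is $\cG$-measurable. So the bounds of Proposition \ref{p.w}(c) may be integrated against $\Phi_i$. With Lemma \ref{l.n}(a) and \eqref{e.perc}, this gives
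\begin{equation}\label{e.bulk}
\int\cJ^\pm(s)\,ds\le C\int\sum_i\E[\Phi_i2^{n_i^*(s)}]\,ds\le C\cH.
\end{equation}
The same bound holds for any other $\theta$, with a constant depending on $\theta$.

\begin{prop}\label{p.en}
We have $\cJ^+(0)+\cJ^-(1)\le C\cH$. For every $\eps>0$,
\[
\cJ^+(0)\le\eps\cH+C\max(\cE(1),0)+C_\eps\cZ.
\]
\end{prop}

\begin{proof}
The deformation of Proposition \ref{p.w} at the vertex $i$ fixes $g_1$, and it changes $y_k$ only for $k\in\Gamma(i,r)$. On $\{I_k=1\}$, part (a) of that proposition gives $|\dot y_k|^2\le C\int\|g_\sigma\|_k^{2b}d\sigma\le C\zeta_i$ and $|\ddot y_k|\le C\zeta_i$. Thus, for every $j$,
\begin{equation}\label{e.dot}
|\dot\Phi_j|\le C\Phi_j\zeta_i^{1/2},\qquad|\ddot\Phi_j|\le C\Phi_j\zeta_i.
\end{equation}

We first show that
\begin{equation}\label{e.cons}
\int_0^1|\cE'(s)|\,ds\le C\sqrt{\cZ\cH}.
\end{equation}
Let $U=(U_j)$, and let $u_i(s,x,y)$ be the expectation of $\Phi_i$ when the Markov process $(g_s,\int_0^sU)$ starts from $(x,y)$ at time $s$. Then $(\partial_s+\frac12\Delta+U\cdot\partial_y)u_i=0$, and $\cE(s)=\sum_i\E X_i^2u_i$ along this process. Commuting $X_i^2$ with the equation, and grouping the terms by edges, gives
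\[
\cE'(s)=\frac12\sum_{\{i,j\}:\,i\sim j}\E\big[[X_j^2,X_i^2]^s(\Phi_i-\Phi_j)\big]-\sum_i\E\big[X_i^2U\cdot\partial_yu_i+2X_iU\cdot X_i\partial_yu_i\big].
\]

In the first sum, $a_i-a_j$ is supported in $\{I_iI_j=1\}$. Leibniz's rule expands the integrand into terms $\Theta\,\hat Y_1\cdots\hat Y_pf(g_1)$, with $p\le4$ and each $Y_l$ in $\fn_i$ or $\fn_j$. Since $b\ge4r$, Lemma \ref{l.cut}(b) gives $|\partial^\alpha\Theta|\le Ca_i\zeta_i$. By Lemma \ref{l.cut}(c), the first sum is $O(\cZ)$.

In the second sum, for $s\le1/2$ apply the forward formula of Proposition \ref{p.w}(b) to $\partial_y\Phi_i$, with the factor $X_iU(s,g_s)$ as $\Theta$ (after truncation). For $s>1/2$, write
\[
X_iU\cdot X_i\partial_yu_i=X_i(X_iU\cdot\partial_yu_i)-X_i^2U\cdot\partial_yu_i,
\]
and apply the backward formula, whose deformation fixes $g_s$. In both cases the $i$th term is bounded by
\[
C\,\E\big[\Phi_iL_i(s)\big(|W_i^\pm(s)|+\zeta_i^{1/2}\big)\big],\qquad L_i(s)=\sum_{k\in\Gamma(i,r)}I_k\|g_s\|_k^b.
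\]
As $\int_0^1L_i^2\,ds\le C\zeta_i$, Cauchy--Schwarz together with \eqref{e.Z} and \eqref{e.bulk} proves \eqref{e.cons}.

By Proposition \ref{p.w}(b),(c), \eqref{e.dot} and \eqref{e.bulk}, we have $\int_0^{3/4}|\cE|\le C\cH$. With \eqref{e.cons} this gives
\begin{equation}\label{e.sup}
\sup_s\cE(s)\le C\cH,\qquad\sup_s\cE(s)\le\cE(1)+C\sqrt{\cZ\cH}.
\end{equation}
The same formulas give
\[
\tfrac12\cJ^+(s)\le\cE(s)+C\cZ+C\sum_i\E[\Phi_i2^{(1-\delta)n_i^*(s)}].
\]
Apply Lemma \ref{l.n}(b) to each $\Phi_i$. Its drift $v_j(\sigma)$ is a conditional expectation of $W_j^+(\sigma)+\dot\Phi_i/\Phi_i$ under the measure proportional to $\Phi_i\PP$. For $j\in S_i$ it follows that $\E[\Phi_iv_j^2]\le C\E[\Phi_j((W_j^+)^2+\zeta_j)]$. Hence, for $s\le1/2$,
\[
\cJ^+(s)\le2\cE(s)+C_\vartheta\cZ+C\int_0^\vartheta\sigma^{\delta-1}\cJ^+(s+\sigma)\,d\sigma.
\]
Iterate this $k=\lceil2/\delta\rceil$ times, with $k\vartheta\le1/2$. The $k$th convolution power of the kernel is at most $C\sigma^{k\delta-1}\le C\vartheta$. By \eqref{e.bulk},
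\[
\cJ^+(0)\le C\max(\sup\cE,0)+C_\vartheta\cZ+C\vartheta\cH.
\]
The same argument in reversed time bounds $\cJ^-(1)$. Both assertions now follow from \eqref{e.sup}.
\end{proof}

\section{Heat kernel measures on $G$}\label{s.h}

By translation and dilation it is enough to prove \eqref{e.Li} and \eqref{e.rev} on $G$ at $\mathbf e$ and for $t=1$. Write $W_i=W_i^+(0)$. Then $X_iP_1f(\mathbf e)=\E[fW_i]$, $\E W_i=0$ and $\E W_i^2\le C$.

For admissible $f$, let $\ell_i=\E[f\mid(B^j)_{j\in S_i}]$ and $h_i=\Ent\ell_i$. Relative entropy dominates the squared Hellinger distance, and it is superadditive with respect to a product measure. Therefore
\begin{equation}\label{e.h}
\E(\sqrt{\ell_i}-1)^2\le h_i,\qquad\sum_ih_i\le C\Ent f.
\end{equation}

\subsection{The reverse log Sobolev inequality}

\begin{proof}[Proof of \eqref{e.rev} on $G$]
Let $f$ be admissible and $H=\Ent f$. Proposition \ref{p.en} gives $\sum_{i\in T}\E[fW_i^2]\le C(H+|T|)$ for every $T$. Choose $T=\{i:\E[fW_i^2]>2C\}$. Then
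\[
\sum_{i\in T}(\E[fW_i])^2\le\sum_{i\in T}\E[fW_i^2]\le2CH.
\]
For $i\notin T$,
\[
(\E[fW_i])^2=(\E[(\ell_i-1)W_i])^2\le h_i\,\E[(\sqrt{\ell_i}+1)^2W_i^2]\le Ch_i.
\]
Summing with \eqref{e.h} gives $|\nabla P_1f(\mathbf e)|^2\le CH$. Homogeneity and bounded approximation extend this to all bounded Borel $f\ge0$.
\end{proof}

\subsection{The gradient bound}
Away from a rare event, an insertion can be traded for the gradient at the endpoint.

\begin{lem}\label{l.lin}
Fix $\theta\le1/4$ and $\eps>0$. For $s\le1-2\theta$ there are variables $\chi\in[0,1]$ and $\eta$, local at $i$, with $\PP(\chi<1)\le\eps$ and $|\eta|\le\eps$, such that $\widetilde W_i(s)=(1-\chi)W_i^+(s)+\eta$ satisfies
\[
\big|\E[\Theta(X_i^sf-f\widetilde W_i(s))]\big|\le C_{\theta,\eps}\sum_{j\in\Gamma(i,r)}\E|\Theta\,X_jf(g_1)|.
\]
Here $f$ is admissible, and $\Theta$ is any bounded function of the path up to time $s$ and of $(B^j)_{j\notin\Gamma(i,r)}$.
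\end{lem}

\begin{proof}
Condition on $\mathcal F_s$, and treat $g_s$ as a parameter. Let $\chi=\chi_1\chi_2$. The factor $\chi_1$ is a widely dilated bump function of $\pi_{K_i}(g_s^{-1}g_{1-\theta})$. The factor $\chi_2$ is such a function of $\pi_{K_i}(g_{1-\theta}^{-1}g_1)$, multiplied by cutoffs at all $j\in\Gamma(i,r)$ for the rescaled increments on $[1-\theta,1]$. These can be chosen so that $\chi$ and $\eta=\chi_2X_i^s\chi_1$ have the stated bounds.

Proposition \ref{p.w}(b), applied to $f$ and to $f\chi_1$, shows that the expectation to be estimated equals $\E[\Theta\chi X_i^sf]$. Now $X_i^sf=(\Ad_{g_1^{-1}g_s}X_i)f(g_1)$ is a combination of words $X_{j_1}\cdots X_{j_p}X_jf(g_1)$, with letters in $\Gamma(i,r)$ and coefficients polynomial in $\pi_{K_i}(g_s^{-1}g_1)$. Express $X_{j_1},\dots,X_{j_p}$ through right-invariant fields in the variable $g_{1-\theta}^{-1}g_1$, and remove them by Lemma \ref{l.cut}(c) on $[1-\theta,1]$. All coefficients and their derivatives are bounded on the support of $\chi$.
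\end{proof}

\begin{prop}\label{p.key}
Let $f\le e^H$ be admissible, and let $\cP=\E|\nabla f|(g_1)$. For every $\eps>0$,
\[
|\nabla P_1f(\mathbf e)|^2\le\eps H+C_\eps\cP^2.
\]
\end{prop}

\begin{proof}
Note that $H\ge\Ent f$. In the first two steps, $T$ is any nonempty set, so $\cH\ge1$.

\emph{Step 1: $\cE(1)\le C\sqrt{\cH}\,\cP+1$.} Let $X_i^*$ be the adjoint of $X_i$ in $L^2(\nu_1)$, and put $V_i=X_i^*\E[a_i\mid g_1]$. These functions are smooth by Lemma \ref{l.cut}(a), and $\cE(1)=\E[V\cdot\nabla f]$.

Proposition \ref{p.w}(b) gives $V_i=\E[a_iW_i^-(1)+\dot a_i\mid g_1]$. So Proposition \ref{p.en}, \eqref{e.dot} and \eqref{e.Z} give $\E[\tilde f|V|^2]\le C(\Ent\tilde f+|T|)$ for every admissible $\tilde f$. Take $\tilde f$ proportional to $e^\varphi$, with $\varphi\in C_c^\infty$ increasing to $|V|^2/C$. This yields
\begin{equation}\label{e.V}
\E e^{|V|^2/C}\le e^{|T|}.
\end{equation}

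We also need crude derivative bounds. The usual Malliavin formula writes $\E[\Theta X_j\varphi(g_1)]$ as the expectation of $\varphi(g_1)$ times the Skorokhod integral, against $B^j$, of
\[
\Theta\,\langle\Ad_{g_s}X_j,\mathcal C_j^{-1}\Ad_{g_1}X_j\rangle.
\]
Applying it at most twice, with Lemma \ref{l.cut}(a),(b), gives
\[
\|X_i^*1\|_8\le C,\qquad\|V_j\|_8+\|X_i^*V_j\|_8\le C\|a_j\|_{16}.
\]
Since $X_iV_j=V_jX_i^*1-X_i^*V_j$, we also have $\|X_iV_j\|_4\le C$.

Let $\Theta\in[0,1]$ be a fixed smooth function of $|V|^2/(A\cH)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\E[\Theta V\cdot\nabla f]\le\sqrt{2A\cH}\,\cP$. The rest of $\cE(1)$ is $\E[fQ]$, where $Q=\sum_iX_i^*((1-\Theta)V_i)$. By Lemma \ref{l.perc},
\[
\|Q\|_2\le\sum_i\|X_i^*V_i\|_2+C\sum_{i,j}\|V_iV_jX_iV_j\|_2\le C|T|^2.
\]
The function $Q$ vanishes unless $|V|^2\ge A\cH$. So \eqref{e.V} gives $\E[fQ]\le C|T|^2e^{H+|T|-cA\cH}$, which is at most $1$ for a large constant $A$.

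\emph{Step 2: $\E[f\cA]\le\eps\cH+C_\eps(|T|+\cP^2)$.} Put
\[
\Theta_i=a_i^{(i)}\,1\Big\{\sum_ka_k^{(i)}\le C_1A\cH\Big\}.
\]
This does not depend on $(B^j)_{j\in K_i}$, and
\[
a_i1_{\{\cA\le A\cH\}}\le\Theta_i\le C_1a_i,\qquad\sum_i\Theta_i^2\le C_1^2A\cH.
\]
For a large constant $A$, Lemma \ref{l.perc} and $f\le e^H$ give $\E[f\cA;\cA>A\cH]\le1$. By \eqref{e.A},
\begin{equation}\label{e.A2}
\E[f\cA]\le C|T|+C_0\sum_i\E[f\Theta_i(1-\psi_i)].
\end{equation}

Approximate $1-\psi_i$ in $L^1$ by a smooth Lipschitz function $F_i\in[0,1]$ of finitely many $B_s^j$, with $j\in\Gamma(i,r)$ and $s\le1-2\theta$ for some $\theta=\theta(\eps)$. We can arrange that $\E F_i\le2q$ and $\E e^{|1-\psi_i-F_i|/\eps}\le2$. By \eqref{e.perc}, replacing $1-\psi_i$ by $F_i$ in \eqref{e.A2} costs at most $C\eps\cH$. The Clark--Ocone formula gives $F_i=\E F_i+\sum_j\int_0^{1-2\theta}F_{ij}\,dB^j$ with $F_{ij}$ adapted and $|F_{ij}|\le C_\eps$. Hence
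\[
\E[f\Theta_iF_i]\le2qC_1\E[fa_i]+\sum_{j\in\Gamma(i,r)}\int_0^{1-2\theta}\E[\Theta_iF_{ij}(s)X_j^sf]\,ds.
\]
Since $4C_0C_1q\le1$, the first terms are absorbed by the left side of \eqref{e.A2}. To the others apply Lemma \ref{l.lin}, with a parameter $\eps'$. Their sum over $i$ is at most
\[
C_{\eps,\eps'}\sqrt{\cH}\,\cP+C_\eps\int_0^{1-2\theta}\sum_j\E[fa_j|\widetilde W_j(s)|]\,ds.
\]
By \eqref{e.perc}, $\sum_j\E[fa_j;\chi_j(s)<1]\le C\cH/\log(1/\eps')$. So Cauchy--Schwarz and \eqref{e.bulk} bound the last term by $C_\eps\cH/\sqrt{\log(1/\eps')}$. Choosing $\eps'$ small proves the claim.

\emph{Step 3.} Steps 1 and 2, \eqref{e.Z} and Proposition \ref{p.en} give, for every $T$,
\[
\sum_{i\in T}\E[fW_i^2]\le\eps H+C_\eps(|T|+\cP^2).
\]
Let $L=2C_\eps$ and $T=\{i:\E[fW_i^2]>L\}$. The vertices of $T$ then contribute at most $2\eps H+L\cP^2$ to $|\nabla P_1f(\mathbf e)|^2$.

For $i\notin T$, use Lemma \ref{l.lin} with $s=0$, $\theta=1/4$, $\Theta=1$ and a new parameter $\eps'$. Since $\sum_j(\E|X_jf|)^2\le\cP^2$, it remains to bound $\sum_{i\notin T}(\E[f\widetilde W_i])^2$. Taking $f=1$ in that lemma shows that $\E\widetilde W_i=0$. So $\E[f\widetilde W_i]=\E[(\ell_i-1)\widetilde W_i]$. Split this according to whether $\ell_i\le\Lambda$, and use $\E[\ell_i;\ell_i>\Lambda]\le h_i/(\log\Lambda-1)$. Cauchy--Schwarz gives
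\[
(\E[f\widetilde W_i])^2\le Ch_i\Big(\Lambda\,\E\widetilde W_i^2+\frac{L+1}{\log\Lambda-1}\Big).
\]
As there are finitely many local types, $\E\widetilde W_i^2\to0$ uniformly in $i$ as $\eps'\to0$. Choose $\Lambda$ large and then $\eps'$ small. By \eqref{e.h}, the sum is at most $\eps H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.fin}]
We first prove \eqref{e.Li} on $G$. Let $\mathcal U$ be the Gaussian isoperimetric function. It satisfies $\mathcal U\mathcal U''=-1$ and $\mathcal U(m)=\mathcal U(1-m)$, and $\mathcal U(m)\asymp m\sqrt{\log(1/m)}$ for $m\le1/2$.

Let $0\le F\le1$ be smooth and constant outside a compact set. Apply Proposition \ref{p.key} and \eqref{e.rev} to whichever of $F$ and $1-F$ has the smaller mean, after approximation and normalization. By scaling,
\begin{equation}\label{e.U}
|\nabla P_tF|\le\frac\eps{\sqrt t}\,\mathcal U(P_tF)+C_\eps P_t|\nabla F|,\qquad|\nabla P_tF|\le\frac C{\sqrt t}\,\mathcal U(P_tF).
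\end{equation}
The second bound also holds for Borel $F$.

Given $f\in C_c^\infty(G)$, put $F_\lambda=1_{\{f>\lambda\}}$ and
\[
Y(s)=\int_{\mathbb R}\E|\nabla P_{1-s}F_\lambda|(g_s)\,d\lambda,\qquad0\le s<1.
\]
Approximate $F_\lambda$ by $\vartheta(f-\lambda)$, where $\vartheta$ is a smooth increasing step from $0$ to $1$, and note that $\int|\nabla\vartheta(f-\lambda)|\,d\lambda=|\nabla f|$. Fatou's lemma gives $Y(s)\le\E|(X_i^sf)_i|$, so $\sup Y<\infty$. With \eqref{e.U} it also gives
\[
Y(s)\le\frac\eps{\sqrt{1-s}}\int\E\,\mathcal U(P_{1-s}F_\lambda(g_s))\,d\lambda+C_\eps\E|\nabla f|(g_1).
\]
Since $\mathcal U(F_\lambda)=0$, It\^o's formula and the second bound in \eqref{e.U} show that the last integral equals
\[
\frac12\int\!\!\int_s^1\E\,\frac{|\nabla P_{1-\sigma}F_\lambda|^2}{\mathcal U(P_{1-\sigma}F_\lambda)}(g_\sigma)\,d\sigma\,d\lambda\le C\int_s^1\frac{Y(\sigma)\,d\sigma}{\sqrt{1-\sigma}}\le2C\sqrt{1-s}\,\sup Y.
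\]
Take $\eps=1/(4C)$. Then $|\nabla P_1f(\mathbf e)|\le Y(0)\le2C_\eps P_1|\nabla f|(\mathbf e)$. Multiplying by dilated bump functions extends this to smooth $f$ with $f$ and $\nabla f$ bounded.

For a general group as in the theorem, join $i$ and $j$ when $[X_i,X_j]\ne0$. There is a surjective homomorphism from the group $G$ of this graph which maps generators to generators. Composition with it intertwines the gradients and the semigroups. So both inequalities descend, with the same constant.
\end{proof}

\subsection{Quasi-invariance and the log Sobolev inequality}\label{s.qi}

\begin{proof}[Proof of Theorem \ref{t.inf}]
(a) Work first on $G_S$ with $S$ finite. Let $p>1$ have conjugate exponent $p'$, and let $f$ be bounded above and away from zero. Let $\gamma:[0,1]\to G_S$ be a geodesic from $\pi_Sh$ to $\mathbf e$, and put $\beta=1+(p'-1)s$. Write $\mathsf h$ for the entropy of $f^\beta/P_tf^\beta(\gamma_s)$ with respect to $P_t(\gamma_s,\cdot)$. By \eqref{e.rev},
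\[
\frac d{ds}\,\frac{\log P_tf^\beta(\gamma_s)}\beta\ge\frac{p'-1}{\beta^2}\,\mathsf h-\frac{|h|_S}\beta\sqrt{\frac{\kappa\mathsf h}t}\ge-\frac{\kappa(p-1)|h|_S^2}{4t}.
\]
Integrating gives
\[
P_tf(\pi_Sh)\le\big(P_tf^{p'}(\mathbf e)\big)^{1/p'}\exp\Big(\frac{\kappa(p-1)}{4t}\,d(\mathbf e,h)^2\Big).
\]
By duality, the density $J_S$ of the left translate on $G_S$ satisfies the asserted $L^p$ bound.

Along an exhaustion of $\Gamma$, the functions $J_S\circ\pi_S$ form a $\nu_t$-martingale, because the $\pi_S$ are homomorphisms. It converges in every $L^p$. Its limit is the density of the left translate of $\nu_t$, and obeys the same bound. Applying this also to $h^{-1}$ gives equivalence. The statement for right translates follows because $\nu_t$ is invariant under inversion.

(b) A cylinder function is defined on some $G_S$. With $F=f^2+\eps$, inequality \eqref{e.Li} and Cauchy--Schwarz give
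\[
\Ent_{\nu_t}F=\frac12\int_0^tP_s\Big(\frac{|\nabla P_{t-s}F|^2}{P_{t-s}F}\Big)(\mathbf e)\,ds\le\frac{\kappa^2t}2\int\frac{|\nabla F|^2}F\,d\nu_t.
\]
Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.nec}]
Let the vertex $0$ have neighbors $1,\dots,D$. The variables $x=B_1^0$ and $z_j=\int_0^1B^0\,dB^j$ are polynomial functions of $g_1$. We have $X_jz_j=x$, and $X_kz_j=0$ for $k\ne j$. Take $f=D^{-1}\sum_jz_j^2$. Conditioning on $B^0$ gives
\[
\operatorname{Var}f\ge\operatorname{Var}\int_0^1(B_s^0)^2ds=\frac13,
\]
whereas
\[
\E|\nabla f|^2=\frac4D\int_0^1\E[(B_1^0B_s^0)^2]\,ds=\frac4D\int_0^1(s+2s^2)\,ds=\frac{14}{3D}.
\]
Truncating $f$ proves the lower bound. A log Sobolev inequality implies a Poincar\'e inequality, so the last assertion follows from this bound and Theorem \ref{t.inf}(b).
\end{proof}

\end{document}
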